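\documentclass[11pt,a4paper,leqno]{article}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,theorem}

\title{\sc Mano decompositions and hypergeometric bricks for $q$-difference
systems of arbitrary order and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theorembodyfont{\sl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theorembodyfont{\rm}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Pr{\noindent\textsl{Proof. - }}
\def\Finpr{\hfill $\Box$ \medskip}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\Eq{{\mathbf E}_q}
\def\sq{\sigma_q}
\def\thq{\theta_q}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\V{{\mathcal V}}
\def\x{{\underline x}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\rk}{rk}
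\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\maketitle

\begin{abstract}
We extend the Mano decomposition of Ohyama, Ramis and Sauloy from order $2$
and degree $2$ to all orders $n\geq 2$ and degrees $\mu\geq 1$. With no
genericity assumption, a monodromy matrix with $s$ singular spirals is, up to
a scalar function, a product of $n\mu-\min(s,\mu)$ matrices of
$q$-hypergeometric type, and this number is optimal. If longer products are
allowed, no new singularity is needed, except when $n=2$ and $s=1$.
\end{abstract}

\selectlanguage{french}
\begin{abstract}
Nous \'etendons la d\'ecomposition de Mano \`a tout ordre $n\geq 2$ et tout
degr\'e $\mu\geq 1$. Toute matrice de monodromie ayant $s$ spirales
singuli\`eres est, \`a une fonction scalaire pr\`es, produit de
$n\mu-\min(s,\mu)$ matrices de type $q$-hyperg\'eom\'etrique, et ce nombre
est optimal.
\end{abstract}
\selectlanguage{english}

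\tableofcontents

\section{Introduction}

\subsection{Position of the problem}

Consider a system $\sq X=(A_0+\cdots+x^\mu A_\mu)X$ of order $n$, with $A_0$
and $A_\mu$ invertible. In the form given to Birkhoff's theory by Ohyama,
Ramis and Sauloy \cite[\S 3]{ORS}, its monodromy is a matrix $M$, holomorphic
over $\C^*$, such that
\[
\sq M=R\,M\,(Sx^\mu)^{-1}.
\]
The constant matrices $R$ and $S$ carry the exponents at $0$ and $\infty$.
The $n\mu$ zeroes of $\det M$ modulo $q^\Z$ are the intermediate
singularities. The problem is to split $M$ into pieces which each see only a
few of them.

The central theorem of \cite[\S 5.4]{ORS} does so for $n=\mu=2$. Under non
resonancy and non splitting assumptions, every $M$ has a \emph{Mano
decomposition} $M=PQ$ into two matrices of degree one, which are
$q$-hypergeometric. The singularities of $P$ are a pair chosen in advance,
and the exponents between $P$ and $Q$ are read on an explicit elliptic
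function. The authors ask in \cite[\S 8.2]{ORS} for an extension to higher
degrees and orders, and for the identification of the ``basic bricks''.

We answer both questions, for all $n\geq 2$ and $\mu\geq 1$. The bricks are
the matrices of degree one whose rank drops to at most one at some point.
Generically they are rigid, and they have the shape of the connection matrix
of ${}_n\phi_{n-1}$. Our main result, theorem \ref{thm:main}, has no
hypothesis on $R$, $S$ or the zeroes of $\det M$. If $s$ is the number of
distinct singular spirals, it says the following, up to a scalar function.
\begin{itemize}
\item $M$ is a product of $n\mu-\min(s,\mu)$ bricks. This bound is optimal
for every triple $(n,\mu,s)$.
\item $M$ is a product of $n\mu$ bricks, one for each singularity, in any
prescribed order, their only other singularity being a common base point.
\item $M$ is a product of bricks singular only where $M$ is, unless $n=2$,
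$s=1$ and $\mu\geq 2$, in which case there are counterexamples.
\end{itemize}

For $n\geq 3$, a matrix of degree one need not be a brick. So there is a
second way to extend \cite{ORS}, namely to write $M$ as a product of exactly
$\mu$ matrices of degree one. We show that this is always possible when
$\det M$ has simple zeroes, and we give a sharp bound on the multiplicities
that can be allowed. We also show that the possibility of distributing the
singularities in advance among these factors is peculiar to $n=\mu=2$.

\subsection{Earlier work}

\subsubsection{Mano decomposition}

The factorisation first appeared in Mano's asymptotic study of $q$-PVI
\cite{Mano}. After \cite{ORS}, the space of monodromy data for $n=\mu=2$ was
identified with an affine Segre surface by Joshi and Roffelsen \cite{JR}, see
also Ramis and Sauloy \cite{RS}. Roffelsen \cite{Rof} used Mano decompositions
to solve the nonlinear connection problem.

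In higher order, the closest works known to us concern $\mu=1$. Lin, Tang and
Xu \cite{LTX} factor the connection matrix of a \emph{generic} system of
degree one into those of simpler systems, through the asymptotics of
isomonodromic deformations, and they list higher degrees as a problem. Ma
\cite{Ma} constructs isomonodromic transformations in degree one with a view
to the question of \cite{ORS}. Our method is different: it uses no deformation
and applies to every matrix, but it gives no asymptotic information.

\subsubsection{Factorisation of polynomial, rational and theta matrices}

Several of our statements have models in linear algebra. A monic matrix
polynomial is a product of linear factors if its elementary divisors are
linear (Markus and Mereutsa \cite{MM}) or of degree at most two (Krupnik
\cite{Kru}); see Shavarovskii \cite{Sha} for further results of this kind.
Theorem \ref{thm:degreeone} is an elliptic counterpart. A rational matrix
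function of McMillan degree $\delta$, equal to $I_n$ at infinity, is a product
of $\delta$ factors of McMillan degree one if its poles are of first order
\cite{BGKR}, and of at most $2\delta-1$ in general (Zuidwijk \cite{Zui}). The
argument in \ref{subsub:existence} adapts the first of these facts. Generic
matrix theta functions, with other multipliers than ours, were factored by
Odesskii \cite{Ode}.

The translation of $q$-difference equations into vector bundles over an
elliptic curve is classical, see \cite{BG,Sau}. The exceptional case $n=2$,
$s=1$ was suggested by the failure of finite generation for $\GL_2$ over the
ring of a curve with one puncture \cite[chap.~II]{Serre}.

\subsection{Contents of this paper}

Section \ref{sec:tools} introduces lattices and proves two lemmas on their
semistability. Section \ref{sec:degreeone} treats factors of degree one
(theorem \ref{thm:degreeone}). In section \ref{sec:prescribed}, a theta
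determinant decides whether a given set of singularities can be split off and
yields the Jordan form of the central factor (theorem \ref{thm:criterion}); we
then show that the Jimbo-Sakai family is exceptional (theorem
\ref{thm:exceptional}). The main theorem is proved in section
\ref{sec:bricks}. Section \ref{sec:conclusion} lists what remains open.

\section{Tools}
\label{sec:tools}

\subsection{General notations}

We fix $q\in\C$ with $0<|q|<1$, integers $n\geq 2$ and $\mu\geq 1$, and we
set $N:=n\mu$.
\begin{itemize}
\item $\sq f(x):=f(qx)$, and $a\equiv b$ means $a/b\in q^\Z$.
\item $\Eq:=\C^*/q^\Z$. A point of $\Eq$ (a spiral) and a representative of
it in $\C^*$ get the same name. At a point $p$, we write $\O_p$ for the local
ring, $t$ for a local parameter and $v_p$ for the valuation.
\item $\thq(x):=\sum_{j\in\Z}q^{j(j-1)/2}x^j$ and
$\vartheta_p(x):=\thq(-x/p)$. The function $\vartheta_p$ has simple zeroes on
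$pq^\Z$, no others, and $\sq\vartheta_p=-(p/x)\vartheta_p$.
\item For arbitrary $R,S\in\GL_n(\C)$, the set of \emph{monodromy matrices of
degree $\mu$} is
\[
F_\mu(R,S):=\{M\in\Mat_n(\O(\C^*))\mid \sq M=RM(Sx^\mu)^{-1},\ \det M\neq0\}.
\]
\end{itemize}
For such an $M$, the function $\det M$ has $N$ zeroes in $\Eq$, counted with
multiplicity. We write $\Sigma$ for their set and $s:=|\Sigma|$. The
\emph{partial multiplicities} of a holomorphic matrix at $p$ are the positive
exponents in its Smith form over $\O_p$.

\subsection{Vector bundles over $\Eq$}

For $A\in\GL_k(\O(\C^*))$, the local holomorphic solutions of $\sq y=Ay$ form
a vector bundle $\V_A$ over $\Eq$. The morphisms $\V_A\to\V_B$ are the
holomorphic matrices $P$ such that $\sq P=BPA^{-1}$. We use the following
standard consequences of Atiyah's classification \cite{Ati}, see also
\cite{BG,Sau}.
\begin{description}
\item[(B1)] A bundle is semistable of slope $-j\in\Z$ if and only if it is
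isomorphic to $\V_{Cx^j}$ for some constant invertible matrix $C$.
\item[(B2)] Every bundle is a direct sum of semistable bundles.
\item[(B3)] A semistable bundle $G$ has $H^0(G)=0$ if $\deg G<0$, and
$H^1(G)=0$ if $\deg G>0$. If $\deg G=0$, then $H^0(G\otimes L)=0$ for all but
finitely many line bundles $L$ of degree $0$.
\end{description}
We also use that semistability is a Zariski open condition in algebraic
families. A semistable bundle of degree $0$ is called \emph{flat}. Set
\[
e(G):=\max_{F\subset G}\deg F,\qquad e^*(G):=e(G)-\deg G,
\]
where $F$ runs over all coherent subsheaves, $0$ and $G$ included. Both
numbers are non negative, and $G$ is flat if and only if both vanish. In a
decomposition (B2), $e(G)$ is the total degree of the summands of positive
slope. By (B3) and Riemann-Roch:
\begin{equation}
\label{eq:generic}
\dim H^0(G\otimes L)=e(G)\quad\text{for all but finitely many $L$ of degree $0$.}
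\end{equation}

\subsection{Lattices and steps}

A \emph{lattice} is a coherent subsheaf of full rank in the sheaf of
meromorphic sections of a given bundle. It is determined by its stalks $G_p$,
which may be changed at will at finitely many points. We write
$G|_p:=G_p/tG_p$ for the fiber. To $M\in F_\mu(R,S)$ we attach the lattices
\[
\E_\infty:=M\,\V_{Sx^\mu}\ \subset\ \E_0:=\V_R .
\]
They are semistable, of slopes $-\mu$ and $0$, with stalks
$M\O_p^n\subset\O_p^n$. The quotient $\E_0/\E_\infty$ is a direct sum of
sheaves $\O_p/t^m$, one for each partial multiplicity $m$ of $M$ at each
$p\in\Sigma$. A torsion sheaf is \emph{semisimple} if it is a direct sum of
sheaves of length one.

A \emph{lower step} from $G$ at $p$ is a sublattice with quotient $\O_p/t$. It
corresponds to a hyperplane of $G|_p$. An \emph{upper step} is a lattice with
stalk $G_p+\O_p\,t^{-1}w$, where $w\in G_p\setminus tG_p$, and equal to $G$
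elsewhere. It corresponds to the line spanned by $w$ in $G|_p$.

The subsheaves of $G$ of degree $e(G)$ are saturated. They are stable under
sum and intersection, because
$\deg(F+F')+\deg(F\cap F')=\deg F+\deg F'$. So there are a smallest one $G^+$
and a largest one $G^{++}$. We have $G^+\neq0$ if and only if $e(G)>0$, and
$G^{++}\neq G$ if and only if $e^*(G)>0$.

\begin{lem}
\label{lem:steps}
(i) A lower step at $p$ changes $(e,e^*)$ into $(e-1,e^*)$ if its hyperplane
does not contain $G^+|_p$, and into $(e,e^*+1)$ otherwise. \\
(ii) An upper step at $p$ changes $(e,e^*)$ into $(e,e^*-1)$ if its line is
not contained in $G^{++}|_p$, and into $(e+1,e^*)$ otherwise.
\end{lem}
\Pr
Intersecting a subsheaf with a lower step lowers its degree by at most one.
So a lower step lowers $e$ by $0$ or $1$. It preserves $e$ exactly when it
contains a subsheaf of degree $e(G)$, that is, when it contains $G^+$.

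An upper step $G'$ has a subsheaf of degree $e(G)+1$ exactly when some
$F\subset G$ of degree $e(G)$ is not saturated in $G'$. This means that
$F|_p$ contains the line of the step, and one may take $F=G^{++}$.
\Finpr

In particular, $G\subset G'$ implies $e(G)\leq e(G')$ and
$e^*(G)\geq e^*(G')$.

\begin{lem}
\label{lem:sandwich}
Let $G'\subset G''$ be lattices with $G''/G'$ semisimple, $e(G')=0$ and
$e^*(G'')=0$. Then there is a flat lattice between $G'$ and $G''$.
\end{lem}
\Pr
Among the intermediate lattices with $e^*=0$, take a minimal one $G$. Suppose
$e(G)>0$. Then $G^+\not\subset G'$, since $e(G')=0$. As $G/G'$ is semisimple,
$G'$ is the intersection of the lower steps from $G$ that contain it. One of
these does not contain $G^+$. By lemma \ref{lem:steps} it has $e^*=0$, which
contradicts minimality.
\Finpr

\subsection{Bidiagonal matrices}
\label{sub:bidiagonal}

Most of our examples are of the following kind. Let each of
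$a_1,\ldots,a_n,g$ be a product of $\mu$ functions $\vartheta_p$, where $g$
has no common zero with the $a_i$. Let $M=B(a_1,\ldots,a_n)$ have entries
$M_{i,i}=a_i$, $M_{i,i+1}=g$ and zeroes elsewhere. Then $M\in F_\mu(R,S)$ for
suitable $R=\Diag(\rho_i)$ and $S=\Diag(\sigma_i)$: the conditions prescribe
$\rho_i/\sigma_i$ and $\rho_i/\sigma_{i+1}$, and can be solved successively.

Define a row $\ell$ by $\ell_n:=1$ and $\ell_{i-1}:=-\ell_ia_i/g$. Then
$\ell M=(\pm g^{1-n}\det M,0,\ldots,0)$. Comparing colengths, we get for
$p\in\Sigma$:
\begin{equation}
\label{eq:cyclic}
M\O_p^n=\{w\in\O_p^n\mid v_p(\ell w)\geq v_p(\det M)\}.
\end{equation}
So there is only one partial multiplicity at $p$. The intermediate stalks are
the modules $\{w\in\O_p^n\mid v_p(\ell w)\geq j\}$ with
$0\leq j\leq v_p(\det M)$.

\section{Mano decomposition into factors of degree one}
\label{sec:degreeone}

\subsection{Definition, gauge freedom}

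\begin{defn}
Let $k_1,\ldots,k_r$ be positive integers with sum $\mu$. A \emph{Mano
decomposition of type $(k_1,\ldots,k_r)$} of $M\in F_\mu(R,S)$ is an equality
\[
M=P_1\cdots P_r,\qquad P_j\in F_{k_j}(C_{j-1},C_j),\qquad C_0=R,\quad C_r=S.
\]
The matrices $C_1,\ldots,C_{r-1}\in\GL_n(\C)$ are its \emph{central factors}.
It is \emph{complete} if all the $k_j$ are equal to $1$.
\end{defn}

A gauge transformation replaces $P_j$ by $\Lambda_{j-1}P_j\Lambda_j^{-1}$ and
$C_j$ by $(\sq\Lambda_j)C_j\Lambda_j^{-1}$. Here
$\Lambda_j\in\GL_n(\O(\C^*))$, $\Lambda_0=\Lambda_r=I_n$, and the new $C_j$
are required to be constant.

\begin{prop}
\label{prop:dictionary}
The gauge classes of Mano decompositions of type $(k_1,\ldots,k_r)$ correspond
bijectively to the chains $\E_0=G_0\supset\cdots\supset G_r=\E_\infty$ in
which $G_j$ is a semistable lattice of slope $-\mu_j$, where
$\mu_j:=k_1+\cdots+k_j$.
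\end{prop}
\Pr
A decomposition gives $G_j:=P_1\cdots P_j\V_{C_jx^{\mu_j}}$. Conversely, (B1)
provides isomorphisms $T_j:\V_{C_jx^{\mu_j}}\to G_j$, where we take $T_0=I_n$
and $T_r=M$. Then $P_j:=T_{j-1}^{-1}T_j$ is holomorphic, because
$G_j\subset G_{j-1}$, and it satisfies the required equation. Changing the
isomorphisms $T_j$ amounts exactly to a gauge transformation.
\Finpr

\subsection{Existence}

The \emph{excess} of $M$ is $d:=\sum\max(m-2,0)$, where $m$ runs over all the
partial multiplicities at all points of $\Sigma$. It is the length of the
subsheaf $t^2(\E_0/\E_\infty)$, taken point by point.

\begin{thm}
\label{thm:degreeone}
Let $M\in F_\mu(R,S)$ have excess $d$.
\begin{enumerate}
\item If $d\leq1$, then $M$ has a complete Mano decomposition. If
$2\leq d<\mu$, it has one of type $(1,\ldots,1,d)$.
\item For all $n\geq2$ and $2\leq d\leq\mu$, some matrix of order $n$, degree
$\mu$ and excess $d$ has no decomposition of type $(1,\ldots,1,d-1)$, hence no
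complete one.
\item If $\det M$ has simple zeroes, there are at least $(\mu!)^n$ gauge
classes of complete decompositions. Equality holds if $M$ is diagonal.
\end{enumerate}
\end{thm}

\subsubsection{Proof of statements 1 and 3}

Assume $\mu\geq2$ and $d<\mu$. We first look for one semistable lattice of
slope $-1$ between $\E_\infty$ and $\E_0$.

Fix an isomorphism
$\E_0/\E_\infty\simeq\bigoplus_{i\in J_1}\O_{p_i}/t^{m_i}$, with $m_i\geq1$,
and let $J_2:=\{i\mid m_i\geq2\}$. Then $|J_1|+|J_2|=N-d$. For $A\subset J_1$
and $B\subset A\cap J_2$, let $G_{A,B}\subset\E_0$ be defined by the vanishing
of the $i$-th component modulo $t$ for $i\in A$, and modulo $t^2$ for
$i\in B$. This lattice contains $\E_\infty$ and has degree $-|A|-|B|$. By
\eqref{eq:generic}, there is a line bundle $L$ of degree one such that, for
all $A,B$:
\[
\dim H^0(G_{A,B}\otimes L)=\max_{F\subset G_{A,B}}(\deg F+\rk F).
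\]
The space $V:=H^0(\E_0\otimes L)$ has dimension $n$. Trivialise $L$ near
$\Sigma$. Let $u_i\in V^*$ (for $i\in J_1$) and $w_i\in V^*$ (for $i\in J_2$)
be the coefficients of $t^0$ and $t^1$ in the $i$-th component. Let $r(A,B)$
be the rank of the family formed by the $u_i$, $i\in A$, and the $w_i$,
$i\in B$. Its common kernel is $H^0(G_{A,B}\otimes L)$. We claim that
\begin{equation}
\label{eq:density}
\mu\,r(A,B)\geq|A|+|B|.
\end{equation}
Indeed, $r(A,B)=n-\rk F-\deg F$ for some $F\subset G_{A,B}$. We have
$\deg F\leq0$ because $\E_0$ is flat. The sheaf $G_{A,B}/F$ contains a
quotient of $\E_\infty$ of the same rank, so its degree is at least
$-\mu(n-\rk F)$. Therefore
$|A|+|B|\leq\mu(n-\rk F)-\deg F\leq\mu\,r(A,B)$.

We now use Edmonds' intersection theorem \cite{Edm}: for two matroids on a
finite set $J$, with rank functions $r_1$ and $r_2$, the largest size of a
common independent set is $\min_{A\subset J}(r_1(A)+r_2(J\setminus A))$. Let
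$U$ be the span of all the $u_i$. On $J_2$, take the matroid of the $u_i$ and
the matroid of the classes of the $w_i$ in $V^*/U$. By \eqref{eq:density}:
\[
r_1(A)+r_2(J_2\setminus A)+\dim U
=r(A,\emptyset)+r(J_1,J_2\setminus A)\geq\frac{N-d}{\mu}>n-1.
\]
So there is $B\subset J_2$ such that $(u_i)_{i\in B}$ is free and
$(w_i)_{i\in B}$ gives a basis of $V^*/U$. Choose $A\supset B$ such that
$(u_i)_{i\in A}$ is a basis of $U$. Then $r(A,B)=|A|+|B|=n$. Thus $G:=G_{A,B}$
has degree $-n$ and all its subsheaves satisfy $\deg F\leq-\rk F$. It is
semistable of slope $-1$.

Proposition \ref{prop:dictionary} gives $M=PQ$ of type $(1,\mu-1)$. The
cokernel $G/\E_\infty$ of $Q$ is a subsheaf of $\E_0/\E_\infty$, so $Q$ has
excess at most $d$. Statement 1 follows by iteration.

If the zeroes are simple, there are $N$ forms $u_i$. By \eqref{eq:density}, a
subspace of dimension $j$ contains at most $j\mu$ of them. So one can extract
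at least $\prod_{j=0}^{n-1}(N-j\mu)=n!\,\mu^n$ ordered bases, which give at
least $\mu^n$ lattices $G$. Induction on $\mu$ gives $(\mu!)^n$ chains. If $M$
is diagonal, all intermediate lattices are direct sums of line bundles. Each
factor of a complete decomposition must then take exactly one zero from each
diagonal entry, which leaves $(\mu!)^n$ choices.
\Finpr

\subsubsection{Proof of statement 2}

Let $f$ and $f'$ be products of $\mu-d$ and $d-2$ functions $\vartheta_y$
respectively, and let $a_3,\ldots,a_n$ be products of $\mu$ such functions.
All the spirals involved are taken distinct, and distinct from a further
spiral $p$. Set
\[
a_1:=\vartheta_p^df,\qquad a_2:=\vartheta_p^2ff',\qquad
M:=B(a_1,a_2)\oplus\Diag(a_3,\ldots,a_n).
\]
The partial multiplicity at $p$ is $d+2$ and the others are at most $2$, so
the excess is $d$.

Every intermediate lattice splits along the blocks of $M$. If it is semistable
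of slope $-k$, so is its component $G$ in the first block. By
\ref{sub:bidiagonal}, $G$ is described by local colengths $j_y$ with sum $2k$.
Since $\ell=(-a_2/g,1)$, the intersection of $G$ with the first summand
$\V_{\rho_1}$ has degree $-\sum_y\max(j_y-v_y(a_2),0)$. Semistability thus
requires
\[
\sum_y\bigl(j_y-2\max(j_y-v_y(a_2),0)\bigr)\leq0 .
\]
At a zero of $f$ the term is $0$ or $1$. At a zero of $f'$ it is $j_y$. At $p$
it is $j_p$, provided $j_p\leq2$. So $j_p\leq2$ forces $j_y=0$ both at $p$ and
at the zeroes of $f'$.

Along a chain of slopes $0,-1,\ldots,-k$, the number $j_p$ starts at $0$ and
grows by at most $2$ each time. Hence it stays equal to $0$, and only the
zeroes of $f$ contribute. This gives $2k\leq2(\mu-d)$, whereas the type
$(1,\ldots,1,d-1)$ needs $k=\mu-d+1$.
\Finpr

\section{Prescribed singularities}
\label{sec:prescribed}

In this section $\mu\geq2$ and $\det M$ has simple zeroes. For
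$I\subset\Sigma$, let $G_I$ be the lattice equal to $\E_\infty$ at the points
of $I$ and to $\E_0$ elsewhere. If $|I|=kn$ with $0<k<\mu$, we say that $I$
\emph{splits off} when $M=PQ$ is of type $(k,\mu-k)$ with $P$ singular exactly
on $I$. By proposition \ref{prop:dictionary}, this holds if and only if $G_I$
is semistable, and the decomposition is then unique up to gauge.

\subsection{A theta determinant}

Let $I=\{x_1,\ldots,x_n\}$, and let $\ell_i$ be a non zero row such that
$\ell_iM(x_i)=0$. For $\xi\in\C^*$, let $W_I(\xi)$ be the $n\times n$ matrix
whose $i$-th row is
\[
\ell_i\,\thq(\xi x_iR^{-1}).
\]

\begin{thm}
\label{thm:criterion}
The set $I$ splits off if and only if $\det W_I$ is not identically zero. In
that case, for every $\xi_0\in\C^*$, the sizes of the Jordan blocks of the
central factor $C$ with eigenvalue in $\xi_0q^\Z$ are the partial
multiplicities of $W_I$ at $\xi_0$.
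\end{thm}
\Pr
Let $\mathcal A_m:=\C[\epsilon]/\epsilon^m$ and $\xi:=\xi_0+\epsilon$. Let
$Y_m$ be the space of those $y\in\O(\C^*)^n\otimes\mathcal A_m$ such that
\[
\sq y=(\xi x)^{-1}Ry\qquad\text{and}\qquad
\ell_i\,y(x_i)=0\quad(1\leq i\leq n).
\]
On Laurent coefficients, the first equation reads $y_{j+1}=q^j\xi R^{-1}y_j$,
that is, $y=\thq(\xi xR^{-1})y_0$. So $Y_m$ is isomorphic to the kernel of
$W_I(\xi)$ acting on $\mathcal A_m^n$.

For $m=1$ we have $Y_1=H^0(G_I\otimes\V_{1/(\xi_0x)})$, and $\V_{1/(\xi_0x)}$
runs over all line bundles of degree one. By \eqref{eq:generic}, $G_I$ is
semistable if and only if $Y_1=0$ for generic $\xi_0$. This is the first
assertion.

Now let $G_I=P\V_{Cx}$. The substitution $y=Pz$ identifies $Y_m$ with the
space of holomorphic solutions of $\sq z=\xi^{-1}Cz$. By Laurent expansion,
this is $\bigoplus_{j\in\Z}\ker(C-q^j\xi)$. Its dimension is $\sum\min(b,m)$,
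where $b$ runs over the sizes of the blocks in the statement. On the other
hand, the kernel of $W_I(\xi)$ has dimension $\sum\min(b',m)$, where $b'$ runs
over the partial multiplicities at $\xi_0$. These sums agree for all $m$, so
the two lists agree.
\Finpr

\begin{rmk}
Take $n=2$ and $R=\Diag(\rho_1,\rho_2)$. If ${}^t(f_i,g_i)$ is a non zero
column of $M(x_i)$, then $\ell_i=(g_i,-f_i)$ and
\[
\det W_I(\xi)=
f_1g_2\,\thq\Bigl(\frac{x_1\xi}{\rho_2}\Bigr)\thq\Bigl(\frac{x_2\xi}{\rho_1}\Bigr)
-f_2g_1\,\thq\Bigl(\frac{x_1\xi}{\rho_1}\Bigr)\thq\Bigl(\frac{x_2\xi}{\rho_2}\Bigr).
\]
Its vanishing is the equation $\Phi(\xi)=\Pi(M)$ of \cite[\S 5.4]{ORS}. The
generic, logarithmic and trivial cases found there correspond to two simple
zeroes, a double zero with $W_I(\xi_0)\neq0$, and $W_I(\xi_0)=0$. In general,
$\det W_I$ lies in an $n$-dimensional space of theta functions. Its class
defines a map to $\mathbf P^{n-1}(\C)$, which extends the fibration $\Pi$ to
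higher order. The proof of theorem \ref{thm:degreeone} shows that every $M$
lies in the domain of at least $\mu^n$ of these maps.
\end{rmk}

\subsection{The Jimbo-Sakai family is exceptional}

We take local data as in \cite[\S 3.1]{ORS}: $R=\Diag(\rho_i)$,
$S=\Diag(\sigma_i)$ and $\x=\{x_1,\ldots,x_N\}$, with:
\begin{description}
\item[(NR)] each of the three lists consists of pairwise non congruent numbers;
\item[(FR)] $(-1)^Nx_1\cdots x_N\equiv\det R/\det S$.
\end{description}

\begin{thm}
\label{thm:exceptional}
Fix any such data, and $I\subset\x$ with $|I|=kn$, $0<k<\mu$. Then $I$ splits
off for all $M\in F_\mu(R,S)$ with $\Sigma=\x$ if and only if $n=\mu=2$ and
the product of the two elements of $I$ is congruent to no $\rho_i/\sigma_j$.
\end{thm}
\Pr
Sufficiency is the theorem of \cite[\S 5.4]{ORS}. Suppose $n=\mu=2$,
$I=\{x_1,x_2\}$ and $x_1x_2\equiv\rho_i/\sigma_j$. For suitable $a,b\in\Z$,
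there is an $M$ with $x^a\vartheta_{x_1}\vartheta_{x_2}$ at place $(i,j)$, with
$x^b\vartheta_{x_3}\vartheta_{x_4}$ at place $(3-i,3-j)$, and zeroes elsewhere.
Then $G_I$ is a sum of line bundles of degrees $0$ and $-2$, so it is unstable.

Now let $(n,\mu)\neq(2,2)$. Transposition maps $F_\mu(R,S)$ onto
$F_\mu(S^{-1},R^{-1})$ and exchanges $(I,k)$ with $(\x\setminus I,\mu-k)$. So
we may assume $(n-1)(\mu-k)\geq2$, that is, $|\x\setminus I|+k-1\geq\mu+1$.
There is then a partition $\x=J_1\sqcup\cdots\sqcup J_n$ such that
\[
|J_1|=\mu+1,\qquad|J_2|=\cdots=|J_{n-1}|=\mu,\qquad|J_n|=\mu-1,\qquad
|J_1\cap I|\leq k-1 .
\]
Set $L_i:=\V_{\rho_i}$ and $Q_i:=L_i(-J_i)$. We construct a flag
$0=K_0\subset\cdots\subset K_n=\V_{Sx^\mu}$ with $K_i/K_{i-1}\simeq Q_i$.

Choose a non zero map from each summand $\V_{\sigma_jx^\mu}$ to $Q_n$. Each of
them vanishes at one point, and these points are distinct by (NR). So their
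sum $K_n\to Q_n$ is onto. Its kernel $K_{n-1}$ has degree $-(n-1)\mu-1$. The
summands are pairwise non isomorphic, so a subsheaf of $K_n$ of slope $-\mu$
is a sum of some of them. None of them lies in $K_{n-1}$. Hence:
\begin{equation}
\label{eq:strict}
\deg F\leq-\mu\rk F-1\quad\text{for all non zero }F\subset K_{n-1}.
\end{equation}
Suppose $K_i$ has been built, with rank $i$ and degree $-i\mu-1$, where
$2\leq i\leq n-1$. By Riemann-Roch there is a non zero map $K_i\to Q_i$. By
\eqref{eq:strict} applied to its kernel, its image has degree at least $-\mu$,
so the map is onto. Let $K_{i-1}$ be its kernel. At the end, (FR) says that
$\det K_n\simeq Q_1\otimes\cdots\otimes Q_n$, whence $K_1\simeq Q_1$.

All the $Q_j$ have negative degree, so $\Ext^1(K_n/K_i,L_i)=0$. Hence
$K_i\to Q_i\subset L_i$ extends to a map $K_n\to L_i$. These maps are the rows
of a matrix $M:\V_{Sx^\mu}\to\V_R$. It sends $K_i$ into
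$L_1\oplus\cdots\oplus L_i$ and induces the inclusions $Q_i\subset L_i$. So
$\det M$ has simple zeroes, exactly on $\x$. Finally, $\E_\infty$ contains
$L_1(-J_1)$, so $G_I$ contains $L_1(-(J_1\cap I))$, whose degree exceeds $-k$.
Thus $G_I$ is unstable.
\Finpr

\section{Decomposition into hypergeometric bricks}
\label{sec:bricks}

\subsection{The hypergeometric class}

\begin{defn}
A \emph{brick} is a matrix $P\in F_1(C,C')$ such that $\rk P(y)\leq1$ for some
$y\in\C^*$. A \emph{hypergeometric decomposition of length $r\geq1$} of
$M\in F_\mu(R,S)$ is an equality
\[
M=f\,P_1\cdots P_r,
\]
where the $P_j\in F_1(C_{j-1},C_j)$ are bricks, $C_0=R$, and $f$ is a scalar
meromorphic function on $\C^*$. It is \emph{strict} if all the $P_j$ are
invertible outside $\Sigma$.
\end{defn}

For $n=2$, every matrix of degree one is a brick, and we recover the
hypergeometric class of \cite[\S 3.4]{ORS}. As there, reducible and resonant
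matrices are allowed. Suppose $C=\Diag(\rho_i)$, $C'=\Diag(\sigma_j)$ and
$\thq(\sigma_jy/\rho_i)\neq0$ for all $i,j$. Each entry $P_{i,j}$ is a multiple
of $\thq(\sigma_jx/\rho_i)$, so the rank condition gives
\[
P_{i,j}(x)=\alpha_i\beta_j\,
\frac{\thq(\sigma_jx/\rho_i)}{\thq(\sigma_jy/\rho_i)},
\qquad\alpha_i,\beta_j\in\C^* .
\]
Such a brick is rigid: it is unique up to left and right diagonal factors. It
has the shape of the classical connection formula for ${}_n\phi_{n-1}$, see
\cite{Roq}.

Two flat lattices $H$, $H'$ are called \emph{neighbours} if $(H+H')/H$ has
length at most one. Since the degrees are equal, this relation is symmetric.
A \emph{path} is a sequence of flat lattices in which consecutive terms are
neighbours.

\begin{prop}
\label{prop:paths}
$M$ has a hypergeometric decomposition of length $r$ if and only if there is a
path $H_0=\E_0,H_1,\ldots,H_r=\E_\infty(D)$, for some divisor $D$ of degree
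$\mu$. It has a strict one if and only if, moreover, all the $H_j$ can be taken
equal to $\E_0$ outside $\Sigma$.
\end{prop}
\Pr
Given a decomposition with $\rk P_j(y_j)\leq1$, set
$G_j:=P_1\cdots P_j\V_{C_jx^j}$ and $H_j:=G_j(y_1+\cdots+y_j)$. The $H_j$ are
flat, and $(H_{j-1}+H_j)/H_{j-1}$ is isomorphic to the image of $P_j(y_j)$.
The stalks of $G_r$ are the $f^{-1}M\O_p^n$, so $H_r$ has the stated form.

Given a path, let $y_j$ and $z_j$ be the supports of $(H_{j-1}+H_j)/H_{j-1}$
and $(H_{j-1}+H_j)/H_j$. If $H_{j-1}=H_j$, take any $y_j=z_j\in\Sigma$. The
lattices $G_j:=H_j(-y_1-\cdots-y_j)$ are decreasing, and $G_j$ is semistable
of slope $-j$. Let $f$ be a product of integral powers of functions
$\vartheta_p$, with divisor $D-\sum y_j$. Then $M/f$ has image
$G_r\subset\E_0$, and it belongs to $F_r(R,cS)$ for some $c\in\C^*$.
Proposition \ref{prop:dictionary} gives $M/f=P_1\cdots P_r$. We have
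$\rk P_j(y_j)\leq1$, and
\begin{equation}
\label{eq:divisor}
\text{the divisor of $\det P_j$ on $\Eq$ is }(n-1)[y_j]+[z_j].
\end{equation}
Both constructions respect the condition outside $\Sigma$.
\Finpr

\subsection{The main theorem}

\begin{thm}
\label{thm:main}
Let $R,S\in\GL_n(\C)$ and $M\in F_\mu(R,S)$ be arbitrary, with $s$ distinct
singular spirals.
\begin{enumerate}
\item $M$ has a hypergeometric decomposition of length $n\mu-\min(s,\mu)$,
which can be taken strict if $s\geq\mu$.
\item For all $n\geq2$, $\mu\geq1$ and $1\leq s\leq n\mu$, some monodromy
matrix with these invariants has no shorter decomposition. No matrix whose
determinant has simple zeroes has a shorter one.
\item Let $a\notin\Sigma$, and list the zeroes of $\det M$ as
$x_1,\ldots,x_N$, with multiplicities and in any order. There is a
decomposition of length $N$ in which $\det P_j$ has divisor $[x_j]+(n-1)[a]$.
\item If $s\geq2$, then $M$ has a strict decomposition of length at most
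$n\mu(1+1/s)$. If $s=1$ and $n\geq3$, it has a strict decomposition. For
$s=1$, $n=2$ and every $\mu\geq2$, some monodromy matrix has none.
\end{enumerate}
\end{thm}

The four statements are proved in turn, in the language of proposition
\ref{prop:paths}. We shall use the following construction. Remove consecutive
repetitions from a path, and insert $H_{j-1}\cap H_j$ between $H_{j-1}$ and
$H_j$. The result is the \emph{walk} of the path. It is a sequence of
alternately lower and upper steps, with at most $r$ upper steps. All its
lattices have $e=0$ and degree $0$ or $-1$.

\subsubsection{Proof of existence}
\label{subsub:existence}

Choose distinct points $y_1,\ldots,y_\mu\in\Eq$, of which $\min(s,\mu)$ lie in
$\Sigma$. The lattice $H':=\E_\infty(y_1+\cdots+y_\mu)$ is flat. The sheaf
$(\E_0+H')/\E_0$ is semisimple, of length
$\sum\rk M(y_i)\leq n\mu-\min(s,\mu)$.

Let $H$ be any flat lattice such that $(H+H')/H$ is semisimple, of length $r$.
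We show by induction that a path of length $r$ joins $H$ to $H'$. If $r=0$,
then $H=H'$, since the degrees are equal. Otherwise, choose a lower step $G$
from $H$ which contains $H\cap H'$. Then $(G+H')/G\simeq H'/(H\cap H')$ is
semisimple of length $r$. Moreover $e(G)=0$, since $G\subset H$, and
$e^*(G+H')=0$, since $G+H'\supset H'$. Lemma \ref{lem:sandwich} gives a flat
lattice $H_1$ between $G$ and $G+H'$. It is an upper step from $G$, hence a
neighbour of $H$. The sheaf $(H_1+H')/H_1=(G+H')/H_1$ is semisimple of length
$r-1$, and the induction proceeds.

The path may be lengthened by repeating a term. It only changes stalks at
points of $\Sigma\cup\{y_1,\ldots,y_\mu\}$, and this set is $\Sigma$ if
$s\geq\mu$.
\Finpr

\subsubsection{Proof of optimality}

Consider a path of length $r$ from $\E_0$ to $\E_\infty(D)$, where
$D=\sum c_y[y]$ has degree $\mu$.

\paragraph{Case I: $s\geq\mu$.}
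Suppose $\rk M(y)\geq n-1$ for all $y$. This holds if $\det M$ has simple
zeroes. It also holds for the matrices of \ref{sub:bidiagonal}, which realise
every value of $s$. The length of $(H_j+\E_0)/\E_0$ grows by at most one with
$j$. For $j=r$ it is at least $(n-1)\sum\max(c_y,0)$. Hence $r\geq(n-1)\mu$.

\paragraph{Case II: $s<\mu$.}
Let $m:=\mu-s+1$, let $p,p_2,\ldots,p_s$ be distinct spirals, and take
\[
M:=B\bigl(\vartheta_p^\mu,\ldots,\vartheta_p^\mu,\
\vartheta_p^m\vartheta_{p_2}\cdots\vartheta_{p_s}\bigr).
\]
Let $\ell$ be the row of \ref{sub:bidiagonal} and $\lambda:=(0,\ldots,0,1)$.
The row $\lambda$ is a morphism from $\E_0$ onto the line bundle
$\V_{\rho_n}$, of degree $0$. Near $p$ we have $\ell=\lambda+t^m\kappa$, where
$\kappa$ is holomorphic and $\kappa(p)\neq0$. For a lattice $G$, define
integers by
\[
\lambda(G_p)=t^a\O_p,\qquad\ell(G_p)=t^b\O_p,\qquad\kappa(G_p)=t^c\O_p,
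\qquad\lambda(G_y)=t^{a_y}\O_y\quad(y\neq p),
\]
and let $a':=\sum_{y\neq p}a_y$. Then $\deg\lambda(G)=-a-a'$. A step at $p$
leaves $a'$ unchanged, and a step elsewhere leaves $a,b,c$ unchanged. A lower
step raises each of $a,b,c,a'$ by $0$ or $1$, and an upper step lowers each by
$0$ or $1$. Therefore the two quantities
\[
\alpha:=-c-a',\qquad\beta:=\deg G+b+a'
\]
do not increase under a lower step, and increase by at most one under an upper
step.

For $\E_0$ we have $a=b=c=a'=0$. For $\E_\infty$, the last row of $M$ and
\eqref{eq:cyclic} give $a=m$, $a'=s-1$ and $b=N-s+1>m$, whence $c=0$. So at
the end $\E_\infty(D)$ of the walk we have
\[
a-c=m\qquad\text{and}\qquad\beta=N-\mu .
\]

The difference $a-c$ moves by at most one at each step. Let $G$ be the first
lattice of the walk with $a-c=m$. \emph{We claim that $a=b$ for $G$.} The
relation $\ell=\lambda+t^m\kappa$ gives $b\geq a$ for $G$. It also gives $b=a$
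for the preceding lattice, where $a<c+m$. If the step to $G$ is a lower one,
then $a$ rose by one and $b$ by at most one. If it is an upper one, then $a$
did not change and $b$ did not rise. In both cases $b\leq a$, which proves the
claim.

Since $e(G)=0$, the kernel of $\lambda$ in $G$ has degree
$\deg G+a+a'\leq0$. As $\deg G\geq-1$, we obtain for $G$:
\[
\alpha=m-a-a'\geq m-1,\qquad\beta=\deg G+a+a'\leq0 .
\]
So the walk has at least $m-1$ upper steps before reaching $G$, and at least
$N-\mu$ afterwards. Hence $r\geq m-1+N-\mu=n\mu-s$.
\Finpr

\subsubsection{Proof for a prescribed order}

We write $G[\Lambda]$ for the lattice obtained from $G$ by replacing its stalk
at the point under consideration by $\Lambda$.

\begin{lem}
\label{lem:loop}
Consider finitely many lattices between $\E_\infty$ and $\E_0$, all with the
same stalk $\Lambda_0$ at a point $a$. There is a chain
$\Lambda_0\subset\Lambda_1\subset\cdots\subset\Lambda_N=t^{-\mu}\Lambda_0$,
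with successive quotients of length one, such that $G[\Lambda_k]$ is flat
whenever $G$ is one of these lattices and $\deg G=-k$.
\end{lem}
\Pr
Let $T:=t^{-\mu}\Lambda_0/\Lambda_0\simeq(\O_a/t^\mu)^n$, and let $X_k$ be the
projective variety of its submodules of length $k$. We use the classical
description of Schubert varieties in the affine Grassmannian
\cite[\S 2.1]{Zhu}: the orbits of the connected group
$\Gamma:=\GL_n(\O_a/t^\mu)$ in $X_k$ are classified by the type of the
submodule, a partition of $k$, and their closure order is the dominance order.

Write $k=i\mu+j$ with $0\leq j<\mu$. Let $T_k$ be the sum of the first $i$
summands of $T$ and of the submodule of length $j$ of the next one. The $T_k$
form a chain. The type $(\mu,\ldots,\mu,j)$ of $T_k$ dominates all the others,
so $\Gamma T_k$ is dense in $X_k$.

Let $G$ be one of our lattices, of degree $-k$. We check that there is a flat
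lattice between $G$ and $G(\mu a)$. Split $G$ as in (B2). A summand $F$ is a
subsheaf of $\E_0$ and contains a quotient of $\E_\infty$ of the same rank, so
its slope lies in $[-\mu,0]$. If that slope is an integer $-c$, replace $F$ by
$F(ca)$. If it lies strictly between $-c-1$ and $-c$, apply lemma
\ref{lem:sandwich} to $F(ca)\subset F((c+1)a)$. The direct sum of the results
is the required lattice.

Thus the submodules which make $G$ flat form a non empty open subset of $X_k$,
and this subset meets $\Gamma T_k$. So the $\gamma\in\Gamma$ for which
$\gamma T_k$ makes $G$ flat form a non empty open subset of $\Gamma$. Choose
$\gamma$ in all these finitely many open sets, and let $\Lambda_k$ be the
preimage of $\gamma T_k$.
\Finpr

To prove statement 3, choose a chain
$\E_0=G_0\supset\cdots\supset G_N=\E_\infty$ in which $G_j$ is a lower step at
$x_j$. All these lattices have the same stalk at $a$. The lemma gives flat
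lattices $H_j:=G_j[\Lambda_j]$, with $H_N=\E_\infty(\mu a)$. One goes from
$H_{j-1}$ to $H_j$ by a lower step at $x_j$ and an upper step at $a$. We
conclude by \eqref{eq:divisor}.
\Finpr

\subsubsection{Strict decompositions, case I: $s\geq2$}

Choose $p\in\Sigma$ with $m:=v_p(\det M)\leq N/s$, and another point
$p'\in\Sigma$. Take a chain of lower steps
$\E_0=G_0\supset\cdots\supset G_N=\E_\infty$ whose first $m$ steps are at $p$.
Lemma \ref{lem:loop}, applied at $p$ to $G_m,\ldots,G_N$, gives a path of
length $N-m$ from $G_m[\Lambda_m]$ to $\E_\infty(\mu p)$. It remains to join
$\E_0$ to $G_m[\Lambda_m]$. Consider the sequence
\[
G_0,\ G_1,\ \ldots,\ G_m,\ G_m[\Lambda_1],\ \ldots,\ G_m[\Lambda_m],
\]
of degrees $0,-1,\ldots,-m,\ldots,-1,0$. Each term is contained in a flat
lattice, so it has $e=0$. All the terms have the same stalk $\Lambda'_0$ at
$p'$.

The chains of upper steps $\Lambda'_0\subset\cdots\subset\Lambda'_m$ at $p'$
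form an irreducible variety, namely a tower of projective bundles. Let $G$ be a
term of degree $-k$, so that $e^*(G)=k$. By lemma \ref{lem:steps} (ii), applied
$k$ times, $G[\Lambda'_k]$ is flat for some chain. This condition is open, so
one chain works for all the terms. The resulting flat lattices form a path of
length $2m$, since consecutive ones differ by a step at $p$ and an opposite
step at $p'$. The total length is $N+m\leq n\mu(1+1/s)$.
\Finpr

\subsubsection{Strict decompositions, case II: $s=1$, $n\geq3$}

Let $\Sigma=\{p\}$; all steps are now taken at $p$. We argue by peak reduction.
The \emph{height} of a lattice is $h:=e+e^*=2e-\deg$. By lemma
\ref{lem:steps}, a step changes it by $\pm1$. Call the step, and its hyperplane
or line, \emph{good} if it lowers the height. Say that a lower step and an
upper step from $G$ are \emph{incident} if the hyperplane of the first contains
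the line of the second.

\begin{lem}
\label{lem:link}
Assume $e(G)>0$ and $e^*(G)>0$. \\
(i) If $G'\subset G\subset G''$ are incident good steps, there is a lattice $Y$
strictly between $G'$ and $G''$ with $h(Y)\leq h(G)-2$. \\
(ii) If $n\geq3$, the incidence graph on the good steps from $G$ is connected.
\end{lem}
\Pr
(i) Incidence means that $t$ kills $G''/G'$, which is then a vector space of
dimension two. Take any $Y\neq G$ strictly between $G'$ and $G''$, so that
$Y\cap G=G'$. We have $e(G'')=e(G)$. Hence $(G'')^+\subset G^+\subset G$, and
so $(G'')^+=G^+$. If $e(Y)$ were equal to $e(G)$, we would get
$G^+\subset Y\cap G=G'$, although $G'$ is good. So $e(Y)<e(G)$, while
$\deg Y=\deg G$.

(ii) Set $A:=G^+|_p$ and $B:=G^{++}|_p$, so that $0\neq A\subset B\neq G|_p$.
The good hyperplanes are those not containing $A$, and the good lines are those
not contained in $B$. A hyperplane contained in $B$ is equal to $B$, so it is
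not good. Hence every good hyperplane contains a good line, and it is enough to
connect two distinct good lines $\C w$ and $\C w'$.

Fix a non zero $u\in A$. It lies on no good line. If $u\notin\C w+\C w'$, some
hyperplane contains $w$ and $w'$ but not $u$, and it is good. Otherwise, since
$n\geq3$, there is a vector $w''$ outside both $B$ and $\C w+\C w'$. Then $u$
lies neither in $\C w+\C w''$ nor in $\C w'+\C w''$, and the previous case
applies twice.
\Finpr

Consider the sequences of steps from $\E_0$ to $H':=\E_\infty(\mu p)$ in which
the degrees are alternately $0$ and $-1$. They exist: from a lattice $H\neq H'$
of degree $0$, take a lower step $G\supset H\cap H'$ and then an upper step
inside $G+H'$; this lowers the length of $(H+H')/H$. Choose a sequence whose
maximal height $h$ is least, and then such that $h$ is attained as few times as
possible.

Suppose $h\geq2$, and let $G$ be a term of height $h$. It is not an endpoint.
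Since $|e(G)-e^*(G)|\leq1$, lemma \ref{lem:link} applies. The two terms next to
$G$ are good steps from $G$, of the same kind. The lemma joins them by a
sequence of steps
\[
X_0,\ Y_1,\ X_1,\ \ldots,\ Y_{2k},\ X_{2k},
\]
where the $X_i$ are good steps from $G$ of alternating kinds, and where
$\deg Y_i=\deg G$ and $h(Y_i)\leq h-2$. Only the $X_i$ with $i$ odd have a
degree outside $\{0,-1\}$. For such an $i$, if $Y_i=Y_{i+1}$, delete $X_i$ and
$Y_{i+1}$. If not, $X_i$ is one of $Y_i+Y_{i+1}$ and $Y_i\cap Y_{i+1}$, and we
replace it by the other one. The new term is a step from both $Y_i$ and
$Y_{i+1}$, it has the degree of $X_0$, and its height is at most $h-1$.

So $G$ can be bypassed through terms of smaller height, which contradicts our
choice. Hence $h\leq1$. The terms of degree $0$ have even height, so they are
flat, and they form the required path.
\Finpr

\subsubsection{Strict decompositions, case III: $s=1$, $n=2$}

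Let $\mu\geq2$ and $M:=B(\vartheta_p^\mu,\vartheta_p^\mu)$. In rank two, the
homothety classes of stalks at $p$, joined by steps, form a tree
\cite[chap.~II, \S 1.1]{Serre}. The intermediate stalks of colengths
$0,1,\ldots,2\mu$ described in \ref{sub:bidiagonal} form the geodesic from the
class of $\E_0$ to that of $\E_\infty$. Let $G$ be the intermediate lattice of
colength $2$. It contains $\V_{\rho_1}$, because $v_p(\ell_1)=\mu\geq2$, so it
is unstable.

The walk of a strict decomposition would have to visit the class of $G$, and
would do so after an even number of steps. Some flat lattice of the path would
then be of the form $G(cp)$, which is impossible. This ends the proof of
theorem \ref{thm:main}.
\Finpr

\section{Conclusion: open questions and perspectives}
\label{sec:conclusion}

\subsection{Length and uniqueness}

The optimal length of a \emph{strict} decomposition is determined here only for
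$s\geq\mu$. For $2\leq s<\mu$, its worst value lies between $n\mu-s$ and
$n\mu(1+1/s)$. For $s=1$ and $n\geq3$ we have given no upper bound.

Unlike the decompositions of section \ref{sec:prescribed}, our hypergeometric
decompositions in order $n\geq3$ involve continuous choices. To obtain
$q$-pants coordinates in the sense of \cite[\S 7]{ORS}, these choices should be
normalised. The Gelfand-Zeitlin coordinates of \cite{LTX} suggest a way to do
so on a dense open set.

\subsection{Local monodromies}

Statement 3 of theorem \ref{thm:main} resembles the classical relation between
the monodromies along simple loops issued from a base point. It would be
interesting to know whether the bricks can be chosen so as to tend to these
monodromies when $q\to1$, and what they say about the localisation of the
Galois group asked for in \cite[\S 8.2]{ORS}.

\end{document}
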